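\documentclass[leqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathcal X}

\begin{document}
\title{Multi-rigidity of Schubert classes in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the multi-rigid Schubert classes in every rational homogeneous space $G/P$ over an algebraically closed field of any characteristic. The answer is the same in all characteristics other than $2$. In characteristic $2$, a class is multi-rigid exactly when both it and its Langlands dual are multi-rigid over $\mathbb C$. For simply laced groups we also prove a sharp rigidity theorem for subvarieties whose class involves several Schubert classes. In type A it extends the theorem of Liu, Sheshmani and Yau on multi-rigid sub-indices, even over $\mathbb C$.
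\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be a simply connected semisimple group over an algebraically closed field $\Bbbk$ of characteristic $p\geq0$, and let $P$ be a parabolic subgroup. The class of a subvariety of $G/P$ is a non-negative combination of Schubert classes. A Schubert class is \emph{multi-rigid} if every irreducible subvariety representing a positive multiple of it is a $G$-translate of the Schubert variety.

Over $\mathbb C$, the multi-rigid classes of Hermitian symmetric spaces were determined through the work of Walters, Bryant, Hong, Robles--The and Robles \cite{Wa,Br,Ho1,Ho2,RT,Ro}; see also \cite{CR}. Hong and Mok \cite{HM2} treated smooth Schubert varieties in Picard number one, and Ding and Li \cite{DL} treated many Schubert varieties of subdiagram type in higher Picard number. Liu, Sheshmani and Yau \cite{LSY} studied types A, B and D, and gave a sufficient condition for general $G/P$.

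We extend the results of \cite{LSY} in two directions. First, we give a complete classification in all types and all characteristics. Second, in simply laced type we drop the assumption that the class is a multiple of a single Schubert class. The usual tools, differential systems and generic smoothness, are not available when $p>0$. We use purity of the branch locus instead.

\subsection{Partial flag varieties of type A}
A Schubert class $\sigma_c$ of $F(d_1,\dots,d_k;n)$ is indexed by a map $c:\{1,\dots,n\}\to\{1,\dots,k+1\}$ with $\#\{j\mid c(j)\leq t\}=d_t$. Its Schubert variety is defined by the conditions
$$\dim(F_a\cap\Lambda_t)\geq\mu_{a,t}(c):=\#\{j\leq a\mid c(j)\leq t\}.$$
In the notation of \cite{LSY}, $c(a_i)=\alpha_i$, and $c=k+1$ elsewhere.

\begin{Thm}\label{typeA}
Suppose $c(a)<c(a+1)$. Let $X\subset F(d_1,\dots,d_k;n)$ be an irreducible subvariety whose class involves $\sigma_c$, and involves only classes $\sigma_{c'}$ with $\mu_{a,t}(c')\geq\mu_{a,t}(c)$ for all $t$. Assume
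\begin{equation}\label{num}
c(a-1)<c(a+1)\quad\text{and}\quad c(a)<c(a+2),
\end{equation}
where an inequality containing $c(0)$ or $c(n+1)$ is omitted. Then there is a subspace $F_a$ of dimension $a$ such that
$$\dim(F_a\cap\Lambda_t)\geq\mu_{a,t}(c)\quad\text{for all }(\Lambda_1,\dots,\Lambda_k)\in X\text{ and }c(a)\leq t<c(a+1).$$
If $[X]$ is a multiple of $\sigma_c$, this holds for all $t$. If \eqref{num} fails, the last assertion fails for some irreducible representative of a multiple of $\sigma_c$.
\end{Thm}

For $\Bbbk=\mathbb C$ and $[X]=m\sigma_c$ this is \cite[Theorem 1.2]{LSY}, except that the inequality $\alpha_{i+2}<\alpha_{i+1}$ stated there must be deleted, as the point class of $F(1,2,3,4;5)$ shows. For Grassmannians, it removes the lexicographic hypothesis from the theorem in \cite[\S1.3]{LSY1}.

\subsection{General homogeneous varieties}
Fix $T\subset B\subset P$, with Weyl group $W$ and simple roots $\Delta$. Put $\Sigma_w=\overline{BwB/B}$. We index a Schubert class $\sigma_w$ of $G/P$ by the \emph{longest} element $w$ of its coset, so that $\Sigma_w$ is the preimage of the Schubert variety. The set of \emph{essential} roots is
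$$E(w)=\{\alpha\in\Delta\mid w^{-1}\alpha>0\}.$$
For $J\subset\Delta$ write $w=w_Jw^J$, where $w_J\in W_J$ and $w^J$ is shortest in $W_Jw$.

\begin{Def}\label{obs}
Let $A\subset E(w)$. A connected subdiagram $J=\{\beta_1,\dots,\beta_m\}$ is an \emph{obstruction} for $(w,A)$ if, for some Bourbaki numbering, $J$ and $u=w_J$ appear in the table below. Here $\epsilon_i$ are Bourbaki's coordinates for $J$, and $\theta$ is its highest short root.
$$\begin{array}{c|l|l|l}
&\text{type of }J&A\cap J&\text{condition}\\ \hline
1&A_2,\ B_2,\ G_2&\text{one root}&\ell(u)\geq2\\
2&A_m,\ m\geq3&\{\beta_1,\beta_m\}&u^{-1}(\beta_1+\dots+\beta_m)<0\\
3&D_m,\ m\geq4&\{\beta_1\}&u^{-1}\epsilon_1\in\{-\epsilon_1,\dots,-\epsilon_{m-1}\}\\
4&B_m,\ m\geq3&\{\beta_1\}\text{ or }\{\beta_1,\beta_m\}&u^{-1}\epsilon_1<0\text{ or }u^{-1}\epsilon_1=\beta_m\\
5&C_m,\ m\geq3&\{\beta_1,\beta_m\}&u^{-1}(\beta_1+\dots+\beta_m)<0\\
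6&C_m,\ m\geq3&\{\beta_2\}&u^{-1}\theta<0\text{ or }u^{-1}\theta=\beta_{m-1}\\
7&C_m,\ m\geq3&\{\beta_1,\beta_2\}&u^{-1}\theta<0\\
8&F_4&\{\beta_4\}&u^{-1}\theta<0\text{ or }u^{-1}\theta\text{ is simple}
\end{array}$$
When $p=2$, we also call $J$ an obstruction if it appears in the table after roots are replaced by coroots.
\end{Def}

\begin{Thm}\label{main}
In every characteristic, a Schubert class $\sigma_w$ of $G/P$ is multi-rigid if and only if $(w,E(w))$ has no obstruction.
\end{Thm}

\begin{Cor}
The multi-rigid classes are the same for all $p\neq2$. For $p=2$, the class $\sigma_w$ is multi-rigid if and only if it is multi-rigid over $\mathbb C$ both for $G$ and for the Langlands dual group.
\end{Cor}

\begin{Ex}
In the symplectic Grassmannian $SG(k,2m)$, with $m\geq3$ and $2\leq k\leq m$, the class of $\{\Lambda\subset F_1^\perp\}$ is multi-rigid exactly when $p\neq2$. For $p=2$, choose a quadratic form whose polar form is the symplectic form. Each component of its variety of totally singular $k$-planes represents a multiple of this class.
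\end{Ex}

\subsection{Subvarieties of other classes}
Let $P_J\supset B$ be the parabolic subgroup whose Levi factor $L_J$ has simple roots $J$. Put $P^A=P_{\Delta\setminus A}$ and $P^\alpha=P^{\{\alpha\}}$.

\begin{Def}
For $A\subset E(w)$, let $\XX(w,A)$ be the set of irreducible subvarieties of $G/B$ whose class involves $\sigma_w$, and involves only classes of Schubert varieties contained in $P^A\Sigma_w$. The pair $(w,A)$ is \emph{multi-rigid} if every $X\in\XX(w,A)$ lies in a translate of a Schubert variety $\Sigma_z$ such that $z\not\geq s_\alpha w$ for all $\alpha\in A$.
\end{Def}

\begin{Thm}\label{general}
Assume that $G$ is simply laced or that $A=E(w)$. Then $(w,A)$ is multi-rigid if and only if it has no obstruction.
\end{Thm}

Theorems \ref{typeA} and \ref{main} both follow from Theorem \ref{general}. We do not treat proper subsets $A\subsetneq E(w)$ when $G$ has two root lengths.

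\subsection*{Organization of the paper}
In \S\ref{prelim} we attach to $X$ one divisor for each root in $A$. In \S\ref{divisors} we show that, with a short list of exceptions, Schubert divisors can be recognized on smaller flag varieties. We prove Theorem \ref{general} in \S\ref{proof} and deduce Theorem \ref{typeA} in \S\ref{last}.

\section{Preliminaries}\label{prelim}
In this section, we reduce multi-rigidity to a question about divisors.

\subsection{Standard facts}
Let $U,U^-$ be the unipotent radicals of $B$ and of the opposite Borel subgroup. Let $w_0,w_{0,J}$ be the longest elements of $W,W_J$, and put $o=w_0B\in G/B$. The divisor $D_\alpha=\Sigma_{s_\alpha w_0}$ is the complement of the open $P^\alpha$-orbit. We use the following facts.
\begin{enumerate}
\item[(F1)] (Deodhar's criterion \cite[Theorem 2.6.1]{BB}.) We have $\bigcap_{\alpha\in A}P^\alpha\Sigma_w=P^A\Sigma_w$. Equivalently, a Schubert variety of $G/P^A$ is the intersection of the preimages of its images in the varieties $G/P^\alpha$, $\alpha\in A$.
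\item[(F2)] The module $V_\alpha=H^0(G/B,\mathcal O(D_\alpha))$ has the Weyl character of the fundamental weight $\omega_\alpha$. Its $U$-invariants are spanned by the equation $\eta_\alpha$ of $D_\alpha$ \cite[II.2, II.5]{Ja}.
\item[(F3)] For $p=2$ there are purely inseparable isogenies $B_m\to C_m\to B_m$ and $F_4\to F_4$ that exchange long and short roots \cite[\S7.1]{CGP}. They induce finite equivariant homeomorphisms of flag varieties that preserve Schubert varieties. Thus Theorem \ref{general} for one of these groups is equivalent to the theorem for its dual.
\item[(F4)] Outside type $G_2$, the structure constants of a Chevalley basis $\{e_\delta\}$ are $\pm1$, except that they are $\pm2$ for two orthogonal short roots whose sum is a root.
\end{enumerate}

\subsection{Supports}
For a closed set $X\subset G/B$ and $v\in W$, put $X*v=\bigcup_{gB\in X}g\Sigma_v$. For a simple reflection, this is the saturation of $X$ under the corresponding $\PP^1$-fibration. In general it is the composite of these saturations along a reduced word. Brion used this operation in \cite{Bri}. It preserves closedness and irreducibility, commutes with $G$, and is increasing in $v$.

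We have $\Sigma_u*v=\Sigma_{u*v}$, where $u*v$ is the Demazure product. Recall that $u*v=uv'$ for some $v'\leq v$ with $\ell(uv')=\ell(u)+\ell(v')$, and that $u*v=w_0$ if and only if $u\geq w_0v^{-1}$.

For irreducible $X$, let $\supp X$ be the set of $u$ such that $\sigma_u$ occurs in $[X]$.

\begin{Lem}\label{support}
A general translate of $X$ meets $U^-zB/B$, or equivalently its closure, if and only if $z\leq u$ for some $u\in\supp X$. Moreover, $\supp(X*v)$ consists of the maximal elements among the $u*v$ with $u\in\supp X$.
\end{Lem}
\begin{proof}
Let $\Sigma^z$ be the closure. General translates intersect properly in every characteristic \cite{Kl}, and $\sigma_u\cdot[\Sigma^z]$ is effective, and non-zero exactly when $z\leq u$. This gives the first assertion.

Next, $gX*v$ meets $\Sigma^z$ if and only if $gX$ meets the opposite Schubert variety $\Sigma^z*v^{-1}$. For general $g$, this condition is unchanged when $X$ is replaced by $\bigcup_{u\in\supp X}\Sigma_u$. The second assertion follows.
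\end{proof}

In particular, if $\supp X=\{w\}$ and $ws<w$, then $X*s=X$. Hence $\sigma_w$ is multi-rigid in $G/P$ if and only if it is multi-rigid in $G/B$.

\subsection{Associated divisors}
For $X\in\XX(w,A)$ and $\alpha\in A$, put
$$v_\alpha=w^{-1}s_\alpha w_0,\qquad D_\alpha(X)=X*v_\alpha.$$
The lengths of $w$ and $v_\alpha$ add, so $(P^A\Sigma_w)*v_\alpha=P^AD_\alpha=D_\alpha$. By Lemma \ref{support}, $D_\alpha(X)$ is a prime divisor whose class is a multiple of $[D_\alpha]$. It is an analogue of the Chow form. We call a tuple of the form $(gD_\alpha)_{\alpha\in A}$ a \emph{Schubert family}.

\begin{Lem}\label{chow}
Let $X\in\XX(w,A)$.
\begin{enumerate}
\item If $w*v=s_\alpha w_0$ with $\alpha\in A$, then $X*v=D_\alpha(X)$.
\item If $\supp X=\{w\}$ and $w*v\leq s_\alpha w_0$ with $\alpha\in A$, then $X*v\subset D_\alpha(X)$.
\item We have $D_\alpha(X)=D_\alpha$ for all $\alpha\in A$ if and only if $X\subset\Sigma_z$ for some $z$ with $z\not\geq s_\alpha w$ for all $\alpha\in A$. If $\supp X=\{w\}$, this is also equivalent to $X\subset P^A\Sigma_w$.
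\end{enumerate}
\end{Lem}
\begin{proof}
For (1) and (2), write $w*v=wv'$ with $v'\leq v$ and lengths adding. The irreducible varieties $X*v'\subset X*v$ both have support $\{wv'\}$, so they are equal. Cancelling $w$ from $wv'\leq wv_\alpha$ gives $v'\leq v_\alpha$, with equality in (1).

For (3), note that $z\not\geq s_\alpha w$ means $z*v_\alpha\neq w_0$. If this holds and $X\subset\Sigma_z$, then $D_\alpha(X)=\Sigma_{z*v_\alpha}$, which must be $D_\alpha$. For the converse, take $\Sigma_z=\overline{BX}$.

Keep this $z$, assume $\supp X=\{w\}$, and let $\Sigma_y=P^\alpha\Sigma_w$. If $z\not\leq y$, then $v=z^{-1}w_0$ satisfies $z*v=w_0\neq y*v$. The variety $\Sigma_{y*v}$ is $P^\alpha$-stable, so it lies in $D_\alpha$. By (2), $\Sigma_z*v\subset D_\alpha$, a contradiction. Thus $X\subset P^A\Sigma_w$ by (F1). The remaining implication is clear.
\end{proof}

Since $P^{E(w)}$ stabilizes $\Sigma_w$, Theorem \ref{main} is the case $A=E(w)$ of Theorem \ref{general}.

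The divisors $D_\alpha(X)$ and the sections in $V_\alpha$ are pulled back from $Q_\alpha=G/(P^\alpha)^-$ by the map $g\cdot o\mapsto g(P^\alpha)^-$. We label the image of $z\cdot o$ by the extremal weight $\nu=z\omega_\alpha$. A section in $V_\alpha$ vanishes at $\nu$ if and only if its component of weight $\nu$ is zero. Let $S(\nu)\subset Q_\alpha$ be the closure of the orbit of $\nu$ under $wBw^{-1}$. If $\nu'\in S(\nu)$, then $w^{-1}(\nu-\nu')$ is a sum of positive roots.

\begin{Lem}\label{vanish}
Let $X\in\XX(w,A)$ contain the point $wB$, and let $\alpha\in A$. Suppose that $\omega_\alpha\notin S(\nu)$, and that either $\supp X=\{w\}$ or $s_\alpha\omega_\alpha\in S(\nu)$. Then $D_\alpha(X)$ contains the preimage of $S(\nu)$.
\end{Lem}
\begin{proof}
The preimage is $w\Sigma_v$ for some $v$, and it lies in $X*v$. Since $S(\nu)$ is closed, $T$-stable and misses $\omega_\alpha$, it misses the open cell around $\omega_\alpha$. Hence $\Sigma_{w*v}=\overline{Bw\Sigma_v}\subset D_\alpha$, with equality if $s_\alpha\omega_\alpha\in S(\nu)$. Apply Lemma \ref{chow}.
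\end{proof}

\subsection{Restriction to fibers}
A \emph{$J$-fiber} is a translate of $R_J=L_J\cdot o$, that is, a fiber of $G\cdot o\to G/P_J^-$. It is a flag variety of type $J$. A Schubert family indexed by a subset of $J$ restricts to a Schubert family on every $J$-fiber that lies in none of its members. Indeed, for $(D_\alpha)$ this is clear on the general fibers $bR_J$, $b\in B$, and Schubert families form a closed set.

\begin{Lem}\label{local}
Let $X\in\XX(w,A)$ and let $R$ be a general $J$-fiber. There is a non-empty finite set of subvarieties $Y_i\subset R$ belonging to $\XX(w_J,A\cap J)$ such that, as sets,
$$D_\alpha(X)\cap R=\bigcup_iD_\alpha(Y_i)\quad\text{for all }\alpha\in A\cap J.$$
\end{Lem}
\begin{proof}
Put $\tau=w_{0,J}w_0$, and let $y$ be the longest element of $W_{J\setminus A}w_J$. The variety $\Sigma_{y\tau}$ is $P^A$-stable. By Lemma \ref{support}, the support of $X'=X*((w^J)^{-1}\tau)$ therefore contains $w_J\tau$ and lies below $y\tau$.

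Restriction to $R$ sends $\sigma_{u\tau}$ to $\sigma_u$ for $u\in W_J$, and kills the other Schubert classes. So the components of $X'\cap R$ have dimension $\ell(w_J)$ and supports below $y$, and some of them involve $\sigma_{w_J}$. Let the $Y_i$ be those that do.

Put $v=w_J^{-1}s_\alpha w_{0,J}$. Then $v_\alpha=((w^J)^{-1}\tau)(\tau^{-1}v\tau)$ with lengths adding. Hence $D_\alpha(X)\cap R=(X'\cap R)*v$, where the product is taken in $R$. The left side has pure codimension one. By Lemma \ref{support}, a component of $X'\cap R$ contributes a divisor only if its support contains an element $u$ with $u*v=s_\alpha w_{0,J}$. Comparing lengths gives $u=w_J$.
\end{proof}

\section{Divisors in the full flag variety}\label{divisors}
In this section, $G$ is simple of rank at least $3$, with simple roots $\alpha_i$ in Bourbaki's numbering. A sum of simple roots is \emph{full} if it involves every simple root. Roots of $F_4$ are written as strings of coefficients, so that $\theta=1232$.

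\subsection{The degree}
\begin{Prop}\label{degree}
Let $D\subset G/B$ be a prime divisor of class $d[D_\alpha]$. Suppose that, for every proper subset $J\ni\alpha$ of $\Delta$, the general $J$-fiber meets $D$ set-theoretically in a union of Schubert divisors. Then each such union has one member. Moreover $d=1$, unless $p=2$ and $(G,\alpha)=(C_m,\alpha_1)$.
\end{Prop}
\begin{proof}
Let $Z=G/P^-_{\{\alpha\}}$, and let $Z_\beta=G/P^-_{\{\alpha,\beta\}}$ for $\beta\neq\alpha$. The map $D\to Z$ has degree $d$. Let $K$ be the separable closure of $\Bbbk(Z)$ in $\Bbbk(D)$.

Over a general point of $Z_\beta$, each reduced component of $D$ is a Schubert divisor, so it maps birationally onto the fiber of $Z\to Z_\beta$. Thus the geometric generic fiber of $D\to Z_\beta$ has $[K:\Bbbk(Z)]$ components. In other words, $K/\Bbbk(Z)$ splits completely after a separable extension of $\Bbbk(Z_\beta)$. It is therefore unramified along every prime divisor of $Z$ that dominates $Z_\beta$.

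Every prime divisor of $Z$ has positive degree on the Schubert curves of some type $\beta$, and hence dominates that $Z_\beta$. So the normalization of $Z$ in $K$ is unramified in codimension one. By purity of the branch locus it is \'etale over $Z$. A smooth projective rational variety is simply connected \cite[X.3, XI.1]{SGA}, so $K=\Bbbk(Z)$. Thus $D$ meets a general $\{\alpha\}$-fiber in one point, which proves the first assertion. It also follows that $d$ is $1$ or a power of $p$.

Suppose $p\mid d$. View the equation of $D$ as a function $f$ on $G$, semi-invariant under $(P^\alpha)^-$ on the right. The left-invariant vector fields that kill $f$ form a Lie subalgebra $\mathfrak h$. It is stable under $(P^\alpha)^-$ and contains the Lie algebra of this group. Since $f$ is a $d$-th power on general $J$-fibers for proper $J$, the algebra $\mathfrak h$ contains $e_\delta$ for every positive root $\delta$ that is not full.

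A full root is a sum of two positive roots with structure constant $\pm1$, with the sole exception of the highest root $2\epsilon_1$ of $C_m$. For short roots, and in simply laced type, this follows from (F4). For long roots of $B_m$ and $F_4$, it holds because no simple root of the subsystem of long roots is full. In type $C_m$ with $\alpha\neq\alpha_1$, we obtain $2\epsilon_1$ from $2\epsilon_2$ by applying $s_{\alpha_1}$. By induction on height, $\mathfrak h=\mathfrak g$ outside the excluded case. Then $df=0$, so $f$ is a $p$-th power. This is impossible because $D$ is reduced.
\end{proof}

\subsection{Normal directions}
Call $\alpha$ \emph{ordinary} unless $p=2$, there are two root lengths, and $\alpha$ is long. If $\alpha$ is ordinary, then $e_{-\delta}\eta_\alpha\neq0$ for every positive root $\delta$ involving $\alpha$. Indeed, one can pass from $\delta$ to $\alpha$ by subtracting simple roots with non-zero structure constants. For short $\alpha$, this follows from $(\delta,\delta-\alpha)>0$, which gives a simple root $\beta$ occurring in $\delta-\alpha$ with $(\delta,\beta)>0$.

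Thus $G/P^\alpha$ embeds in the space $\PP(V_\alpha)$ of lines in $V_\alpha$. Its affine tangent space $\Theta_\alpha$ has a basis consisting of $\eta_\alpha$ and these vectors $e_{-\delta}\eta_\alpha$.

\begin{Lem}\label{normal}
Let $\alpha$ be ordinary, and let $\varphi\in V_\alpha\setminus\Theta_\alpha$ have weight $\omega_\alpha-\gamma$ with $\gamma$ full. Suppose $\varphi$ is $U$-invariant modulo $\Theta_\alpha$. Then $(\gamma,\alpha)>0$, and $(\gamma,\beta)\leq0$ for the other simple roots $\beta$. Moreover, one of the following holds:
\begin{itemize}
\item $(G,\alpha)$ is $(D_m,\alpha_1)$ with $m\geq3$, or $(B_m,\alpha_1)$, and $\gamma$ is not a root;
\item $(G,\alpha,\gamma)$ is $(B_3,\alpha_2,\alpha_1+2\alpha_2+\alpha_3)$ or $(B_3,\alpha_3,\epsilon_1+\epsilon_2+\epsilon_3)$;
\item $(G,\alpha)$ is $(C_m,\alpha_2)$ or $(F_4,\alpha_4)$, and $\gamma\in\{\theta,\theta+\alpha,2\theta\}$.
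\end{itemize}
\end{Lem}
\begin{proof}
Write $\omega,\eta$ for $\omega_\alpha,\eta_\alpha$. The image of $\varphi$ in $V_\alpha/\Theta_\alpha$ is a highest weight vector for the Levi factor of $P^\alpha$. This gives the inequalities. By (F2), some divided power $e_\beta^{(k)}$, with $\beta$ simple and $k\geq1$, does not kill $\varphi$. Whenever this happens, $\gamma-k\beta$ is a root involving $\alpha$.

{\bf Case I: $\gamma$ is a root.} If $\alpha$ had coefficient $1$ in $\gamma$, the weight space of $\varphi$ would be a line, as in characteristic zero, and would lie in $\Theta_\alpha$. So the coefficient is at least $2$. Subtracting a multiple of $e_{-\gamma}\eta$, we may assume $e_\alpha\varphi=0$. Then either $\gamma\pm\beta$ are both roots for some simple $\beta\neq\alpha$, or $\gamma-2\alpha$ is a root involving $\alpha$. Neither happens in simply laced type.

The full roots having positive product with only one simple root are $\epsilon_1,\epsilon_1+\epsilon_2$ in $B_m$, and $2\epsilon_1,\epsilon_1+\epsilon_2$ in $C_m$. In $F_4$ they are $1221$, $1231$, $1232$, $1242$, $1342$, $2342$. This leaves $\gamma=\theta$ in $C_m$ and $F_4$, and two further cases in $F_4$. Write $e_i=e_{\alpha_i}$.

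If $(\alpha,\gamma)=(\alpha_2,1221)$, then $e_4\varphi$ must be a non-zero multiple of $e_{-1220}\eta$. Hence $e_2e_4\varphi\neq0$, although $e_2e_4\varphi=e_4e_2\varphi=0$.

If $(\alpha,\gamma)=(\alpha_3,1242)$, then $e_3^{(2)}\varphi$ must be a non-zero multiple of $e_{-1222}\eta$. Hence $e_4e_3^{(2)}\varphi\neq0$. Since $e_3\varphi=e_4\varphi=0$, this contradicts the Serre relation $e_4e_3^{(2)}=e_3e_4e_3-e_3^{(2)}e_4$.

{\bf Case II: $\gamma$ is not a root.} For $\beta\neq\alpha$, the inequality $(\gamma,\beta)\leq0$ and the theory of root strings show that no $\gamma-k\beta$ is a root. So there is a largest $k\geq1$ with $e_\alpha^{(k)}\varphi\neq0$, and $\delta=\gamma-k\alpha$ is a full root. Let $\dot s_\alpha$ represent $s_\alpha$. The vector $\dot s_\alpha\varphi$ has weight $\omega-\gamma+n\alpha$, where $n=\langle\delta,\alpha^\vee\rangle+2k-1$.

The $SL_2$-module generated by $\varphi$ is spanned by the vectors $e_{-\alpha}^{(i)}e_\alpha^{(j)}\varphi$ with $j\leq k$, so $n\leq k$. Since $\delta+k\alpha$ is not a root, $k\geq1-\langle\delta,\alpha^\vee\rangle$, so $n\geq k$. Therefore $\dot s_\alpha\varphi$ is a non-zero multiple of $e_{-\delta}\eta$, and $\gamma=s_\alpha(\delta-\alpha)$.

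Call a positive root $\delta'$ \emph{remote} if it involves $\alpha$ and $\delta'-\alpha$ is neither a root nor zero. Thus $\delta$ is remote. Write $\delta\to\delta'$ if $\zeta=\delta-\delta'$ is a positive root and $[e_\zeta,e_{-\delta}]\neq0$. Then
\begin{equation}\label{remote}
\text{there is no remote root }\delta'\text{ with }\delta\to\delta'.
\end{equation}
Otherwise $\zeta\neq\alpha$, and $e_{s_\alpha\zeta}\varphi$ would be a non-zero vector of $\Theta_\alpha$ of weight $\omega-s_\alpha(\delta'-\alpha)$.

{\bf Case II-1: $G$ is simply laced.} Normalize roots to have square length $2$, and choose a simple $\beta$ with $(\delta,\beta)=1$. By \eqref{remote}, $(\delta-\beta,\alpha)\geq1$, which forces $(\delta,\alpha)=0$. Positive roots that involve $\alpha$ and are orthogonal to it are remote. So \eqref{remote} shows that $\delta$ is a simple root of the subsystem $\alpha^\perp$.

Put $(\beta_1,\delta_1)=(\alpha,\delta)$. Suppose $\delta_i$ is simple in $\beta_i^\perp$ but is not in $\Delta$. Choose $\beta_{i+1}\in\Delta$ with $(\delta_i,\beta_{i+1})=1$. It is not orthogonal to $\beta_i$, so the two are adjacent. The element $s_{\beta_i}s_{\beta_{i+1}}$ carries the positive roots of $\beta_i^\perp$ onto those of $\beta_{i+1}^\perp$. It sends $\delta_i$ to
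$$\delta_{i+1}=\delta_i-\beta_i-\beta_{i+1},\qquad\text{and}\qquad(\delta_{i+1},\beta_i)=-1.$$
The last equality shows that the path $\beta_1,\beta_2,\dots$ never turns back. It stops when some $\delta_r$ lies in $\Delta$. This root is adjacent to $\beta_{r-1}$ and differs from $\beta_r$. If $r\geq3$, it also differs from $\beta_{r-2}$, because $(\delta_{r-1},\beta_{r-2})=-1$. As $\delta$ is full, $(G,\alpha)=(D_{r+1},\alpha_1)$.

{\bf Case II-2: $G$ has two root lengths.} The pair $(C_m,\alpha_1)$ has no full remote root. The table below contradicts \eqref{remote} for every full remote root in the cases shown, except $\delta=\epsilon_1$ for $(B_3,\alpha_2)$. When $\alpha$ is short, all the structure constants used are $\pm1$.
$$\begin{array}{l|l}
B_m,\ \alpha_i,\ 2\leq i<m&\epsilon_1+\epsilon_j\to\epsilon_1;\quad\epsilon_1\to\epsilon_2\ (i\geq3);\quad\epsilon_1\to\epsilon_1-\epsilon_4\ (i=2,\ m\geq4)\\
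B_m,\ \alpha_m,\ m\geq4&\epsilon_1+\epsilon_j\to\epsilon_2+\epsilon_j\ (j\geq3);\quad\epsilon_1+\epsilon_2\to\epsilon_1+\epsilon_3\\
C_m,\ \alpha_i,\ 3\leq i<m&\epsilon_1+\epsilon_j\to\epsilon_2+\epsilon_j\ (j\neq2);\quad\epsilon_1+\epsilon_2\to\epsilon_1+\epsilon_{i+1}\\
C_m,\ \alpha_m&\epsilon_1+\epsilon_j\to\epsilon_2+\epsilon_j\\
F_4,\ \alpha_1&1342\to1242\to1232\to1231\to1221\to1220;\quad1222\to1221\\
F_4,\ \alpha_2&2342\to1242\to1232\to1122\to0122;\\
&1231\to1121\to1111\to1110\\
F_4,\ \alpha_3&2342\to1342\to1222\to1122\to0122;\quad1221\to1111\to0111
\end{array}$$
For $(B_3,\alpha_3)$ the only full remote root is $\epsilon_1+\epsilon_2$. The formula $\gamma=s_\alpha(\delta-\alpha)$ now gives the two values in type $B_3$. For $(C_m,\alpha_2)$ and $(F_4,\alpha_4)$ we have $\omega=\theta$, and $\theta-\gamma$ is a short root that is dominant for $\Delta\setminus\{\alpha\}$. Since $\gamma$ is full and is not a root, this short root is $-\alpha$ or $-\theta$.
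\end{proof}

\subsection{Families of divisors}
Let $A\subset\Delta$, with $|A|=1$ if $p=2$ and $G=B_m$. For each $\alpha\in A$, let $Z_\alpha$ be either $G/P^\alpha$, viewed as the set of translates of $D_\alpha$, or $\PP(V_\alpha)$. The second choice is allowed only for ordinary $\alpha$.

The product $Z=\prod Z_\alpha$ has a unique $B$-fixed point $\eta$. Its orbit $O\cong G/P^A$ is the set of Schubert families. The families with no member passing through $o$ form a $U^-$-stable affine space $Z^\circ$ with origin $\eta$. On a factor $\PP(V_\alpha)$, we take as coordinates the components of $f_\alpha/f_\alpha(o)$ in a weight basis. The coordinate of a basis vector of weight $\omega_\alpha-\delta$ is given \emph{degree} $\delta$. On a factor $G/P^\alpha$, the coordinate of the root subgroup $U_{-\delta}$ is given degree $\delta$.

The next proof uses a slice as in the local structure theorem of \cite{BLV}. Reduction to a neighborhood of the closed orbit also appears in \cite{HM1}.

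\begin{Prop}\label{list}
Suppose that $f\in Z\setminus O$, and that for every proper $J$ the members of $f$ indexed by $A\cap J$ restrict to a Schubert family on the general $J$-fiber. Put $M=\overline{Gf}$. Then $M^\circ=M\cap Z^\circ$ carries a non-zero $U^-$-invariant regular function $q$, homogeneous of some degree $\gamma$, and one of the following holds:
\begin{enumerate}
\item[(i)] the Dynkin diagram is a path, $A$ consists of its two ends, and $\gamma=\sum_i\alpha_i$;
\item[(ii)] $A=\{\alpha\}$, $Z_\alpha=\PP(V_\alpha)$, and $(G,\alpha,\gamma)$ is as in Lemma \ref{normal};
\item[(iii)] $G=C_m$, $A=\{\alpha_1,\alpha_2\}$, $Z_{\alpha_2}=\PP(V_{\alpha_2})$, and $\gamma=\theta$.
\end{enumerate}
\end{Prop}
\begin{proof}
By Borel's fixed point theorem, $M\supset O$. By continuity, every point of $M$ restricts to a Schubert family on every proper fiber on which the restriction is defined.

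Let $U_A^-$ be the unipotent radical of $(P^A)^-$, and let $H\subset Z^\circ$ be a $T$-stable linear complement to $T_\eta O$. The action map $U_A^-\times H\to Z^\circ$ is a map of positively graded affine spaces with invertible differential at the origin. It is therefore an isomorphism. Hence $M^\circ\cong U_A^-\times N$, where $N=M^\circ\cap H$ has positive dimension.

Choose a non-constant homogeneous element $q$ of $\Bbbk[N]=\Bbbk[M^\circ]^{U_A^-}$ whose degree $\gamma$ has least height. Translation by $U^-$ changes $q$ by terms of lower height that vanish on $O$, so $q$ is $U^-$-invariant. Minimality also gives a vector $\varphi=(\varphi_\alpha)\in T_\eta M\setminus T_\eta O$ of weight $-\gamma$, and shows that $\varphi$ is $U$-invariant modulo $T_\eta O$.

Let $J$ be the set of simple roots occurring in $\gamma$. Restriction to $R_J$ is injective on tangent vectors of weight $-\gamma$, because a function of degree $\gamma$ on $U\cdot o$ depends only on the root coordinates of $L_J$. If $J\neq\Delta$, this restriction maps $M^\circ$ into the variety of Schubert families of $R_J$, which forces $\varphi\in T_\eta O$. So $\gamma$ is full.

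{\bf Case I: every $\varphi_\alpha$ is tangent to $G/P^\alpha$.} Then $\gamma$ is a root and $\varphi_\alpha=c_\alpha e_{-\gamma}\eta_\alpha$, with the $c_\alpha$ not all equal. If $\beta$ is simple and $[e_\beta,e_{-\gamma}]\neq0$, then $c_\alpha$ is constant on the roots of $A$ occurring in $\gamma-\beta$.

Let $\rho=\sum_i\alpha_i$, a root of minimal length. If $\gamma\neq\rho$, then $(\gamma,\gamma-\rho)>0$. So we can choose $\beta$ occurring in $\gamma-\rho$ with $(\gamma,\beta)>0$. Then $\gamma-\beta$ is full, a contradiction. Hence $\gamma=\rho$. We may now take for $\beta$ any end of the diagram, since the constant $\pm2$ occurs only in type $B_m$, where $p\neq2$. This gives (i).

{\bf Case II: some $\varphi_\alpha$ is not tangent to $G/P^\alpha$.} Lemma \ref{normal} applies, and its inequalities show that $\alpha$ is unique. If $A=\{\alpha\}$, we have (ii). Otherwise take $\alpha'\in A\setminus\{\alpha\}$, and subtract a vector of $T_\eta O$ to arrange that $\varphi_{\alpha'}=0$.

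Choose a simple $\beta$ and $k\geq1$ with $e_\beta^{(k)}\varphi_\alpha\neq0$. Then $e_\beta^{(k)}\varphi$ is a non-zero vector of $T_\eta O$ with zero $\alpha'$-component. So $\gamma-k\beta$ is a root not involving $\alpha'$, and $\beta=\alpha'$. Since $(\gamma,\beta)\leq0$, it follows that $k=1$ and that $\gamma$ is a root. Thus $\gamma=\theta$ in type $C_m$ or $F_4$. The only simple root $\alpha'$ such that $\theta-\alpha'$ is a root not involving $\alpha'$ is $\alpha_1$ in $C_m$. This gives (iii).
\end{proof}

\section{General rational homogeneous spaces}\label{proof}
In this section, we prove Theorem \ref{general}. By Lemma \ref{chow}, the pair $(w,A)$ is multi-rigid if and only if $(D_\alpha(X))_{\alpha\in A}$ is a Schubert family for every $X\in\XX(w,A)$. We often use that $w^{-1}\delta$ and $w_J^{-1}\delta$ have the same sign when $\delta$ is a root of $L_J$. A subspace is called singular if the relevant quadratic form vanishes on it.

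\subsection{Sufficiency}
Assume that $(w,A)$ has no obstruction and that $A\neq\emptyset$. Let $X\in\XX(w,A)$. The absence of row 1 says:
\begin{equation}\label{two}
w^{-1}\delta>0\ \text{ if }\alpha\in A\text{ and the root }\delta>0\text{ involves }\alpha\text{ and at most one other simple root.}
\end{equation}
We use induction on the rank. In rank at most $2$, we have $\ell(w)\leq1$ and $\supp X=\{w\}$. So $X$ is a point or a fiber of a $\PP^1$-fibration, and we are done.

In higher rank, the induction hypothesis applies to the varieties $Y_i$ of Lemma \ref{local} for every proper $J$. If $G$ is not simple, this finishes the proof, because each $D_\alpha(X)$ is pulled back from one simple factor. So let $G$ be simple. By Proposition \ref{degree}, the sets $D_\alpha(X)\cap R=D_\alpha(Y_1)$ form a Schubert family on the general $J$-fiber $R$. Moreover $D_\alpha(X)\in\PP(V_\alpha)$, except possibly for $(C_m,\alpha_1)$ with $p=2$.

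Call $\alpha\in A$ \emph{settled} if $D_\alpha(X)$ is a translate of $D_\alpha$.

\begin{Lem}\label{quadric}
Let $\alpha_1\in A$. It is settled if $G=D_m$ and $w^{-1}\epsilon_1\notin\{-\epsilon_1,\dots,-\epsilon_{m-1}\}$, or if $G=B_m$ and $w^{-1}\epsilon_1\in\{\epsilon_1,\dots,\epsilon_{m-1}\}$.
\end{Lem}
\begin{proof}
Translate $X$ so that it contains $wB$. The divisor $D_{\alpha_1}(X)$ comes from a hyperplane section of the quadric $Q_{\alpha_1}$.

In type $D_m$, the varieties $S(\nu)$ form a chain, except for the two maximal linear spaces $S(\pm w\epsilon_m)$. By hypothesis, some $S(\nu)$ contains $s_{\alpha_1}\epsilon_1$ and a maximal linear space $\PP(\Lambda)$, but does not contain $\epsilon_1$. By Lemma \ref{vanish}, the hyperplane contains $\Lambda=\Lambda^\perp$.

In type $B_m$, the variety $S(w\epsilon_m)$ misses $\epsilon_1$. It spans $\Lambda^\perp$ for a singular $(m-1)$-plane $\Lambda$, so again the hyperplane contains $\Lambda^\perp$. In both cases the hyperplane is $v^\perp$ for a singular vector $v\in\Lambda$.
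\end{proof}

In simply laced type, put $Z_\alpha=\PP(V_\alpha)$ for all $\alpha$. Otherwise, put $Z_\alpha=G/P^\alpha$ for settled $\alpha$, and $Z_\alpha=\PP(V_\alpha)$ for the rest. Call $A'\subset A$ \emph{admissible} if these choices are allowed in Proposition \ref{list} for $A'$, and $f=(D_\alpha(X))_{\alpha\in A'}$ is a point of $Z$. This is automatic unless $p=2$ and there are two root lengths.

\begin{Prop}\label{claim}
For admissible $A'$, the tuple $f$ is a Schubert family in each of the following situations:
\begin{enumerate}
\item[(a)] $(G,A')$ does not occur in (i)--(iii) of Proposition \ref{list};
\item[(b)] $(G,A')=(B_3,\{\alpha_3\})$;
\item[(c)] $(G,A')=(F_4,\{\alpha_4\})$, and $w^{-1}\theta$ is positive and not simple;
\item[(d)] $A'=A$.
\end{enumerate}
\end{Prop}
\begin{proof}
Part (a) is immediate. For the other parts, suppose $f\notin O$, and take $M,q,\gamma$ from Proposition \ref{list}. Put
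$$\Gamma=\{gf\in M^\circ\mid wB\in gX\}.$$
By Lemma \ref{support}, $U^-\Gamma$ is dense in $M$. So $q$ does not vanish identically on $\Gamma$. Call a coordinate \emph{active} if it does not vanish identically on $\Gamma$. Then
\begin{equation}\label{sum}
\gamma\text{ is a sum of degrees of active coordinates.}
\end{equation}

Suppose that an active coordinate of degree $\delta$ belongs to an extremal weight $\omega_\alpha-\delta$, or to a factor $G/P^\alpha$. If $\supp X=\{w\}$, then
\begin{equation}\label{neg}
w^{-1}\delta\text{ is a sum of negative roots.}
\end{equation}
For an extremal weight, Lemma \ref{vanish} gives $\omega_\alpha\in S(\omega_\alpha-\delta)$, which implies \eqref{neg}. For a factor $G/P^\alpha$, Lemma \ref{chow}(3) shows that $\Gamma$ projects into the closure of the $wBw^{-1}$-orbit of the base point. In the open cell, this closure is the product of the $U_{-\delta}$ with $w^{-1}\delta<0$.

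When $Q_\alpha$ is a projective space, \eqref{neg} holds for extremal weights without the assumption on $\supp X$. Indeed, the $S(\nu)$ then form a chain, and the largest one missing $\omega_\alpha$ contains $s_\alpha\omega_\alpha$.

We now exclude each outcome of Proposition \ref{list}.

{\bf Case I: outcome (i).} If there are two root lengths, the long end is settled. For $p=2$ this is part of admissibility. For $p\neq2$ it follows from (a) in types $C_m$ and $F_4$, and from Lemma \ref{quadric} and the absence of row 4 in type $B_m$. For the remaining ends $\alpha$, the weights $\omega_\alpha-\delta$ of $V_\alpha$ with $\delta\leq\gamma$ are extremal.

Thus \eqref{sum} and \eqref{neg} give $w^{-1}\gamma<0$. In types $A_m$, $B_m$ and $C_m$ this is row 2, 4 or 5. In type $F_4$ it contradicts \eqref{two}, since $\gamma=1100+0011$.

{\bf Case II: $(D_m,\alpha_1)$ or $(B_m,\alpha_1)$.} Lemma \ref{quadric} applies, by the absence of rows 3 and 4. For $D_3$ it applies by \eqref{two}, since $2\epsilon_1=(\alpha_1+\alpha_2)+(\alpha_1+\alpha_3)$.

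{\bf Case III: $(B_3,\alpha_3)$.} All weights are extremal, so $w^{-1}(\epsilon_1+\epsilon_2+\epsilon_3)$ is a sum of negative roots. Its $\epsilon$-coordinates therefore have non-positive sum. But $w^{-1}\epsilon_2$ and $w^{-1}\epsilon_3$ are positive by \eqref{two}, a contradiction.

{\bf Case IV: $(B_3,\alpha_2)$.} Here $p\neq2$ and $V_{\alpha_2}=\bigwedge^2\Bbbk^7$. The only ways to write $\gamma$ as a sum of degrees of coordinates are
$$\alpha_2+(\alpha_1+\alpha_2+\alpha_3),\qquad(\alpha_1+\alpha_2)+(\alpha_2+\alpha_3),\qquad\gamma.$$
The coordinates of degrees $\alpha_2$ and $\alpha_1+\alpha_2$ are inactive, by \eqref{two} and \eqref{neg}. The coordinate of degree $\gamma$ belongs to the weight $\epsilon_3$. The section of this weight is non-zero on the $T$-stable conic joining $\epsilon_3+\epsilon_2$ to $\epsilon_3-\epsilon_2$.

Since $w^{-1}\epsilon_2>0$, this conic lies in $S(\epsilon_2+\epsilon_3)$. Since $w^{-1}(\alpha_1+\alpha_2)>0$, that variety misses $\omega_{\alpha_2}$. By Lemma \ref{vanish}, the coordinate of degree $\gamma$ is inactive as well. This contradicts \eqref{sum}.

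{\bf Case V: $(C_m,\alpha_2)$, $(F_4,\alpha_4)$, or outcome (iii).} Let $\alpha=\alpha_2$ or $\alpha_4$ accordingly, so that $\omega_\alpha=\theta$. The root $\lambda=w^{-1}\theta$ is positive, by (c) or by the absence of rows 6--8. Hence $w^{-1}\gamma$ is a sum of positive roots. All non-zero weights of $V_\alpha$ are extremal. By \eqref{sum} and \eqref{neg}, there is a point of $\Gamma$ whose $\alpha$-th section has a non-zero component $z$ of weight zero.

Let $\beta\neq\lambda$ be a short simple root. Then $S(w\beta)$ misses $\theta$, and contains the $SL_2$-orbit joining $w\beta$ to $-w\beta$. By Lemma \ref{vanish}, $z$ vanishes on this curve, and hence so does $e_{w\beta}z$. This section has the extremal weight $w\beta$, so $e_{w\beta}z=0$.

If $\lambda$ is not simple, it follows that $z$ is invariant under $wUw^{-1}$, because all other divided powers of simple root vectors kill $z$ for reasons of weight. This contradicts (F2).

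So $\lambda$ is simple. Then $G=C_m$ and $\lambda=\epsilon_a-\epsilon_{a+1}$ for some $a$. If $a=1$, then $w^{-1}\{\epsilon_1,\epsilon_2\}=\{\epsilon_1,-\epsilon_2\}$, so $w^{-1}$ makes $\epsilon_1-\epsilon_3$ or $\epsilon_2-\epsilon_3$ negative. This contradicts \eqref{two}. Hence $a\geq2$.

Take the limit of our point of $\Gamma$ under a one-parameter subgroup that is regular and dominant for $wBw^{-1}$. By \eqref{neg}, the limit is $z$, or $(\eta_{\alpha_1},z)$ in outcome (iii). Translate this point of $M$ by $w^{-1}$. Let $b_{\pm i}$ be a symplectic basis, with dual basis $x_{\pm i}$ of weights $\pm\epsilon_i$. The module $V_{\alpha_2}$ consists of the $2$-forms modulo the symplectic form. The equations $e_{w\beta}z=0$ show that the translate of $z$ is proportional to
$$z'=\sum_{i>a}x_i\wedge x_{-i}.$$

If $a\leq m-2$, then $z'$ has rank $4$ on the isotropic space
$$\langle b_1+b_m,\ b_{-1}-b_{-m},\ b_2+b_{m-1},\ b_{-2}-b_{-(m-1)}\rangle.$$
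So its restriction to an $\{\alpha_1,\alpha_2,\alpha_3\}$-fiber is not a Schubert divisor, which is impossible for a point of $M$.

If $a=m-1$, the absence of row 6 puts us in outcome (iii). Since $w^{-1}\alpha_1>0$, the translate of $\eta_{\alpha_1}$ is $x_{m-1}$. The form $x_{m-1}\wedge z'$ is non-zero on the isotropic space $\langle b_1+b_m,b_{-1}-b_{-m},b_{m-1}\rangle$. So the restriction to an $\{\alpha_1,\alpha_2\}$-fiber is not a Schubert family, which is again impossible.
\end{proof}

Part (d) proves sufficiency unless $p=2$ and there are two root lengths. In that situation we must show that $A$ is admissible for $G$ or for its dual. By (F3), a root is settled for one of these groups if and only if it is settled for the other.

{\bf Type $F_4$.} If $\alpha_3\in A$, it is settled by (a). By duality, the same holds for $\alpha_2$. Suppose $\alpha_4\in A$. Then $A\setminus\{\alpha_1\}$ is admissible, and (a) or (d) settles $\alpha_4$ unless $A=\{\alpha_1,\alpha_4\}$. In that case, the absence of row 4 and of its dual gives $w^{-1}(1110)>0$ and $w^{-1}(0122)>0$. As $\theta=1110+0122$, part (c) settles $\alpha_4$. By duality, $\alpha_1$ is settled if it lies in $A$. So $A$ is admissible.

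{\bf Types $B_m$ and $C_m$.} If $\alpha_m\in A$, it is settled by (a) or (b), applied in $B_m$. It remains to settle $\alpha_1$ when $\alpha_1\in A$, for then $A$ is admissible in $C_m$.

Suppose first that $A\subset\{\alpha_1,\alpha_2,\alpha_m\}$. If $\alpha_2\notin A$, then Lemma \ref{quadric} applies by the absence of row 4. If $\alpha_2\in A$, then $w^{-1}\epsilon_2>0$, because $\Delta\setminus\{\alpha_1\}$ is not an obstruction. Since also $w^{-1}(\epsilon_1-\epsilon_2)>0$, the lemma applies again.

Otherwise $\alpha_k\in A$ for some $3\leq k<m$, and $\alpha_k$ is settled by (a), applied in $C_m$. Now work in $B_m$. There $D_{\alpha_k}(X)=\{\Lambda_k\cap F^\perp\neq0\}$ for a singular $k$-plane $F$, and $D_{\alpha_1}(X)=\{\Lambda_1\subset H\}$ for a hyperplane $H$. These restrict to a Schubert family on the flags in a general singular $\Lambda_{k+1}$. So $H$ contains the line $\Lambda_{k+1}\cap F^\perp$. Such lines are dense in the quadric of $F^\perp$, which spans $F^\perp$ because $k<m$. Hence $H=v^\perp$ with $v\in F$, and $\alpha_1$ is settled. This completes the proof of sufficiency.

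\subsection{Necessity}
We build a representative on the flag variety of an obstruction and then extend it to $G/B$. This follows the approach of \cite{CR}. The non-incident flags below come from \cite{LSY1,LSY}, and the non-tangent hyperplanes from \cite{Co}. Apart from row 5, the ambient spaces $Z$ are rank one varieties of the kind classified by Akhiezer \cite{Ak}, and by Knop \cite{Kn} in all characteristics.

\begin{Lem}\label{deform}
Let $A=E(y)$, $O=G/P^A$ and $S=\overline{By^{-1}P^A/P^A}$. Let $Z$ be an irreducible projective $G$-variety whose only closed orbit is $O$. Let $N\subset Z$ be closed, irreducible and $B$-stable, with $N\cap O=S$ as sets and $\dim N-\dim S=\dim Z-\dim O$. Then for each $z\in Z$, the set
$$X(z)=\{gB\mid g^{-1}z\in N\}$$
is non-empty, and each of its components represents a multiple of $\sigma_y$. If one component is a Schubert variety, then the connected stabilizer $G_z^\circ$ lies in a conjugate of $P^A$.
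\end{Lem}
\begin{proof}
The sets $X(z)$ are the fibers of $G\times^BN\to Z$. The source has dimension $\dim Z+\ell(y)$, and the fibers over $O$ are translates of $\Sigma_y$. Every orbit closure contains $O$. By semicontinuity, the map is therefore surjective with fibers of pure dimension $\ell(y)$. Moving $z$ within its orbit toward the base point specializes each component to a cycle supported on $\Sigma_y$. Finally, $G_z^\circ$ stabilizes each component, and the stabilizer of $\Sigma_y$ is $P^A$.
\end{proof}

\begin{Prop}\label{flex}
If $\Delta$ itself is an obstruction for $(y,E(y))$, then $\sigma_y$ is not multi-rigid.
\end{Prop}
\begin{proof}
By (F3), it suffices to treat the eight rows of the table. Except in row 1 we use Lemma \ref{deform} with a point $z\notin O$. Let $\Lambda_\bullet$ be the $B$-stable flag in the standard representation.

{\bf Row 1.} The variety $\Sigma_y$ is the preimage of a proper positive-dimensional Schubert variety in a quotient $G/P$ having one Schubert class in each dimension. Take the preimage of a general complete intersection of the same dimension and of large degree.

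{\bf Rows 2 and 5.} Let $Z=G/P^{\alpha_1}\times G/P^{\alpha_m}$, and let $N$ be the product of the two images of $S$. Then $N\cap O=S$ by (F1). The difference $\dim Z-\dim O$ counts the positive roots involving both ends, and $\dim N-\dim S$ counts those among them that $y^{-1}$ makes negative.

These counts agree. In type $A_m$ there is only one such root. In type $C_m$ they are the roots $\epsilon_1+\epsilon_j$. For $j\geq2$, they arise from $\epsilon_1+\epsilon_m$ by adding non-essential simple roots, and $2\epsilon_1=2(\epsilon_1+\epsilon_m)-\alpha_m$.

A component $X$ of $X(z)$ lies in the translates of $P^{\alpha_1}\Sigma_y$ and $P^{\alpha_m}\Sigma_y$ given by the two entries of $z$. Hence $(D_{\alpha_1}(X),D_{\alpha_m}(X))=z$, and $X$ is not a Schubert variety.

{\bf Row 3.} Here $O$ is a quadric in $Z=\PP^{2m-1}$, and $S=O\cap\PP(\Lambda_j^\perp)$ with $j\leq m-2$. Take $N=\PP(\Lambda_j^\perp)$. The group $G_z^\circ=\mathrm{Spin}_{2m-1}$ fixes no singular line.

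{\bf Row 4.} Embed the standard representation $V$ as a hyperplane in a non-degenerate quadratic space $\widetilde V$ of dimension $2m+2$. If $E(y)=\{\alpha_1\}$, let $Z$ be the quadric of $\widetilde V$. Take $N=Z\cap\PP(\Lambda_j^\perp)$ if $y^{-1}\epsilon_1=-\epsilon_{j+1}$. Take $N=\PP(\Lambda_m+l_0)$ if $y^{-1}\epsilon_1=\epsilon_m$, where $l_0$ is either of the two singular lines of weight zero. Call this variety $N_1$.

If $E(y)=\{\alpha_1,\alpha_m\}$, let $Z$ consist of the pairs $l\subset F$, where $l$ is a line and $F$ belongs to a fixed family of maximal singular subspaces of $\widetilde V$. This family is $G/P^{\alpha_m}$, and $O$ is the divisor $\{l\subset V\}$. Let $S_m$ be the image of $S$ in $G/P^{\alpha_m}$. Choose $l_0$ inside the $T$-fixed subspace $F$ in the open cell of $S_m$.

By (F1), the locus $\{l\in N_1,\ F\in S_m\}$ meets $O$ in $S$. Over the open cell of $S_m$, it is a projective bundle not contained in $O$. Let $N$ be the closure of this bundle. In the two situations, $G_z^\circ$ is $\mathrm{Spin}_{2m}$ or the stabilizer in it of a singular $m$-plane. Neither group fixes a singular line of $V$.

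{\bf Rows 6 and 7.} Let $Z=G(2,2m)$ or $F(1,2;2m)$, in which $O$ is a divisor. If $y^{-1}\theta<0$, let $N$ be the type A Schubert variety of the point $y^{-1}P^A$. It contains non-isotropic planes. It meets $O$ in $S$, because the Bruhat order of type C is induced from that of type A.

If $y^{-1}\theta=\alpha_{m-1}$ in row 6, take $N=G(2,\Lambda_{m-1}^\perp)$. Its isotropic members are those meeting $\Lambda_{m-1}$, and they form $S$. In all cases $G_z^\circ$ contains $\mathrm{Sp}_{2m-2}$, which fixes no isotropic plane.

{\bf Row 8.} Realize $F_4$ as the fixed group of the diagram involution of $E_6$. Let $Z$ be the $16$-dimensional variety $E_6/P^{\tilde\alpha_1}$. Its $T$-fixed points are the $27$ weights of the minuscule representation. They restrict to the $24$ short roots of $F_4$ and, three times, to zero. Only the highest is $B$-fixed, so the divisor $O$ is the only closed orbit.

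The $E_6$-Schubert variety at a weight restricting to $\nu$ has dimension $8-\hgt\nu$, and its other fixed points have greater height. The Schubert variety of $O$ at $\nu$ has dimension $8-\hgt\nu$ if $\nu>0$, and $7-\hgt\nu$ if $\nu<0$.

Put $\lambda=y^{-1}\theta$. If $\lambda<0$, let $N$ be the $E_6$-Schubert variety at $\lambda$. If $\lambda=\alpha_4$ or $\alpha_3$, take instead the one at $\tilde\omega_6-\tilde\omega_1$ or $\tilde\omega_3-\tilde\omega_5$ respectively. These two weights restrict to zero. Each can be raised by only one simple root, which restricts to $\lambda$.

In all cases $\dim N=\dim S+1$, and $S$ is the only Schubert variety of $O$ of dimension at least $\dim S$ that lies in $N$. Since $O$ is a divisor, $N\cap O=S$. Take for $z$ a fixed point of weight zero. Its stabilizer contains $T$ and all long root subgroups, so $G_z^\circ$ lies in no proper parabolic subgroup.
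\end{proof}

Now let $J$ be an obstruction for $(w,A)$, and let $y$ be the longest element of $W_{J\setminus A}w_J$. In row 1, and whenever $A=E(w)$, we have $y=w_J$. The conditions in rows 2 and 3 are invariant under $W_{J\setminus A}$. By Lemma \ref{chow}(3), $y\not\geq s_\alpha w_J$ for $\alpha\in A\cap J$, so the essential roots of $y$ in $J$ are exactly $A\cap J$.

By Proposition \ref{flex}, there is an irreducible $\overline Y\subset P_J/B$ with support $\{y\}$ whose associated divisors do not form a Schubert family. Cut $\overline Y$ by general hyperplanes down to dimension $\ell(w_J)\geq1$. By Bertini's theorem and Chevalley's formula, the result $Y$ belongs to $\XX(w_J,A\cap J)$. By Lemma \ref{chow}(1), applied to $\overline Y$, we have $D_\alpha(Y)=D_\alpha(\overline Y)$.

Put $X=Y*w^J$. By Lemma \ref{support}, $X\in\XX(w,A)$, and $\supp X=\{w\}$ if $y=w_J$. For $\alpha\in A\cap J$ we have
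$$D_\alpha(X)=D_\alpha(Y)*(w_{0,J}w_0).$$
This divisor is stable under the unipotent radical of $P_J$, so it does not contain $R_J$. It contains the image of $D_\alpha(Y)$ under the $L_J$-equivariant isomorphism $P_J/B\to R_J$. If the $D_\alpha(X)$ formed a Schubert family, then so would the $D_\alpha(Y)$. Hence $(w,A)$ is not multi-rigid. This completes the proof of Theorem \ref{general}, and with it that of Theorem \ref{main}. \qed

\section{Partial flag varieties of type A}\label{last}
In this section, we translate Theorem \ref{general} into rank conditions.

\begin{proof}[Proof of Theorem \ref{typeA}]
Let $\sigma_c=\sigma_w$ and $\alpha=\alpha_a$, and replace $X$ by its preimage in $G/B$. For $i<j$, the root $w^{-1}(\epsilon_i-\epsilon_j)$ is positive if and only if $c(i)<c(j)$. So $\alpha\in E(w)$, and the hypothesis on the class says that $X\in\XX(w,\{\alpha\})$. Only row 1 can be an obstruction, and it is absent exactly when \eqref{num} holds.

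\underline{Sufficiency.} By Theorem \ref{general}, we may translate $X$ so that $D_\alpha(X)=D_\alpha$. If $[X]$ is a multiple of $\sigma_c$, then Lemma \ref{chow}(3) gives the inequalities for all $t$.

In general, $Q_\alpha=G(n-a,n)$ and $D_\alpha=\{E\mid E\cap F_a\neq0\}$. Fix $t$ with $c(a)\leq t<c(a+1)$. For each point of $X$, consider the Schubert variety
$$\{E\in G(n-a,n)\mid\dim(E\cap\Lambda_t)>d_t-\mu_{a,t}(c)\}.$$
When the point is translated to $wB$, this variety contains $s_\alpha\omega_\alpha$ but not $\omega_\alpha$. By Lemma \ref{vanish}, the original variety lies in $D_\alpha$. Choose a complement $E$ of $F_a$ that contains a complement of $F_a\cap\Lambda_t$ in $\Lambda_t$. Since $E\notin D_\alpha$, we obtain $d_t-\dim(F_a\cap\Lambda_t)\leq d_t-\mu_{a,t}(c)$, as required.

\underline{Necessity.} If \eqref{num} fails, the construction of \S\ref{proof} for row 1 gives an irreducible $X$ with support $\{w\}$ such that $D_\alpha(X)$ is not a translate of $D_\alpha$. By Lemma \ref{chow}(3), no subspace $F_a$ satisfies all the inequalities on $X$.
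\end{proof}

\end{document}
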